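\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{{\bf S}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bT}{{\bf T}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hmu}{{\bf H}\mu_\infty}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\LIM}{LIM}
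\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Analyticity of O-U semigroups]
{Analyticity of Ornstein-Uhlenbeck Semigroups and Renormings of the Noise Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bP$ be the transition semigroup, in $L^2$ of the invariant measure, of the equation
$$dX(t)=AX(t)\,dt+dW_H(t),$$
where $A$ generates a $C_0$-semigroup $\bS$ on a separable Banach space $E$ and the noise space $H$ is a Hilbert subspace of $E$. We prove that $\bP$ is analytic for some equivalent Hilbert norm on $H$ if and only if $\bS$ restricts to a bounded analytic semigroup $\bS_H$ on $H$, and we determine the best angle. Unless the generator of $\bS_H$ is bounded and invertible, $\bP$ fails to be analytic for an open dense set of norms. For the given norm, $\bP$ is analytic whenever $\bS_H$ is bounded analytic and $\|S_H(t)\|\le 1+\kappa\log^{-2}(e+|\log t|)$. This rate is sharp.
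\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:SCP}
dX(t)=AX(t)\,dt+dW_H(t),\qquad t\ge0 .
\end{equation}
Here $A$ generates a $C_0$-semigroup $\bS$ on a separable real Banach space $E$, and $W_H$ is a cylindrical Wiener process over a Hilbert space $H\hookrightarrow E$. We suppose that \eqref{eq:SCP} has an invariant measure $\mu_\infty$, and we ask when the Ornstein-Uhlenbeck semigroup $\bP$ of \eqref{eq:SCP} is analytic on $L^2(E,\mu_\infty)$.

Fuhrman \cite{Fu} showed that analyticity may fail. Goldys \cite{Go} and Goldys and van Neerven \cite{GN} characterised it in terms of the covariance operator $Q_\infty$ of $\mu_\infty$, and the angle was expressed through $Q_\infty$ in \cite{CFMP,MN1}. We refer to \cite{LP} for a survey and to \cite{PS} for recent work in finite dimensions.

The operator $Q_\infty$ is seldom known explicitly, and one of the main aims of \cite{GN} is to find conditions on the restriction $\bS_H$ of $\bS$ to $H$ instead. Theorem 9.1 of that paper says that if $\bP$ is analytic and the Cameron-Martin space of $\mu_\infty$ is contained in $H$, then $\bS_H$ exists and is bounded analytic. Maas and van Neerven \cite[Theorem 3.3]{MN2} removed the second assumption. In the other direction, \cite[Theorem 9.2]{GN} asserts that $\bP$ is analytic if $\bS_H$ is an analytic contraction semigroup in some equivalent Hilbert norm. For $H=E$ and $\|S(t)\|\le e^{-\omega t}$ this goes back to Da Prato \cite{DP}. Since bounded analytic semigroups need not be similar to contraction semigroups \cite{BC,LM}, the two conditions do not meet.

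Our purpose is to settle the relation between the two kinds of analyticity. It is essential to let the Hilbert norm of $H$ vary among equivalent ones. This changes the covariance of the noise, and hence $\bP$, but not the analyticity of $\bS_H$. The results are arranged as follows.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:some} we prove that
\begin{center}
\em $\bS$ restricts to a bounded analytic semigroup on $H$ if and only if\\ $\bP$ is analytic for some equivalent Hilbert norm on $H$.
\end{center}
No contractivity or functional calculus is assumed. We also show that the supremum of the angles of $\bP$ is given by a matrix version of the resolvent estimate for the generator $A_H$ of $\bS_H$. It is at least $\arcsin(1/M)$, where $M=\sup_{s\in\R}\|(I+isA_H)^{-1}\|$, and it may be strictly smaller than the angle of $\bS_H$.

In Section \ref{sec:every} we show that the renorming cannot be dispensed with. Unless $A_H$ is bounded and invertible, the norms for which $\bP$ is analytic form a nowhere dense set. In particular \cite[Theorem 9.2]{GN} is false as stated; its proof gives analyticity for the renormed noise only.

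A sufficient condition for a prescribed noise must therefore involve the given norm. In Section \ref{sec:given} we prove that analyticity of $\bP$ is equivalent to bounded analyticity of $\bS_H$ as soon as
$$\|S_H(t)\|\le 1+\frac{\kappa}{\log^2(e+|\log t|)},\qquad t>0,$$
and that no slower rate at $t=0$ will do. Outside this class we have no necessary and sufficient condition for a prescribed noise other than the known one in terms of $Q_\infty$.

Several of the ideas have classical sources. The separation argument of Section \ref{sec:some} is modelled on Rantzer's proof \cite{Ra} of the Kalman-Yakubovich-Popov lemma. The passage from scalars to matrices parallels Paulsen's similarity theorem \cite{Pa} and the structured bounded real lemma of \cite{BGM}. The examples rest on multipliers of conditional bases as in \cite{BC}, on the theory of Helson and Szeg\H o \cite{HS}, and on the unboundedness of the triangular projection \cite{KP}.

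\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}
Let $\iota:H\hookrightarrow E$ be the embedding, where $H\ne\{0\}$. The inner products of $H$ and of its complexification $H^\C$ are written $[\cdot,\cdot]$ and are linear in the first variable. Real operators and forms are complexified without change of notation. We put $\Sigma_\theta=\{z\neq0:|\arg z|<\theta\}$. As in \cite{GN} we use the hypothesis
\begin{itemize}
\item $(\Hmu)$: there is a centred Gaussian measure $\mu_\infty$ on $E$ whose covariance operator satisfies
$\langle Q_\infty x^*,x^*\rangle=\int_0^\infty\|\iota^*S^*(t)x^*\|^2\,dt$ for all $x^*\in E^*$.
\end{itemize}

Let $\cN$ be the set of positive invertible selfadjoint operators on $H$. It is open in the Banach space of all bounded selfadjoint operators. The equivalent Hilbert norms on $H$ are the norms $[N^{-1}h,h]^{1/2}$ with $N\in\cN$, and the corresponding noise has covariance $\iota N\iota^*$. The form
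$$\langle Q^N_\infty x^*,y^*\rangle=\int_0^\infty[N\iota^*S^*(t)x^*,\iota^*S^*(t)y^*]\,dt$$
is dominated by $\|N\|Q_\infty$. Hence $Q_\infty^N$ is $E$-valued \cite[Proposition 2.2]{GN}, and it is a Gaussian covariance by covariance domination. So $(\Hmu)$ is inherited by the renormed noise.

We write $\bP_N$ for the resulting Ornstein-Uhlenbeck semigroup on $L^2$ of its own invariant measure; thus $\bP=\bP_I$. Let $\theta(N)$ be the supremum of all $\theta$ for which $\bP_N$ extends to an analytic contraction semigroup on $\Sigma_\theta$, with $\theta(N)=0$ if there is none.

For $0<\theta<\pi/2$, a sesquilinear form $b$ satisfies $(S_\theta)$ if
$$\Re\big(e^{\pm i\theta}b(h,h)\big)\ge0$$
for both signs and all $h$ in its domain. An operator $B$ satisfies $(S_\theta)$ if the form $[Bg,h]$ does. We shall use two known results, both of which apply to every $\bP_N$.

\begin{proposition}[$\Hmu$]\label{prop:known}
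\
\begin{enumerate}
\item $\bP$ is analytic if and only if it is an analytic contraction semigroup on some $\Sigma_\theta$. For a given $\theta$, the latter holds if and only if the form $-\langle Q_\infty A^*x^*,y^*\rangle$ on $\D(A^*)$ satisfies $(S_\theta)$.
\item If $\bP$ is analytic, then $\bS$ restricts to a bounded analytic $C_0$-semigroup on $H$.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Theorem 8.1 and Lemma 5.1]{GN} combined with the Lumer-Phillips theorem. Part (2) is \cite[Theorem 3.3]{MN2}.

\subsection{A criterion for analyticity}
Whenever $\bS$ restricts to a bounded analytic $C_0$-semigroup $\bS_H$, we denote by $\theta_H\in(0,\pi/2]$ its angle of bounded analyticity and put
$$T(t)=S_H(t)^*,\qquad G=-A_H^* .$$
Then $T(t)\iota^*=\iota^*S^*(t)$, and $G\iota^*x^*=-\iota^*A^*x^*$ for $x^*\in\D(A^*)$. The space $\cC=\iota^*\D(A^*)$ is dense and $\bT$-invariant, so it is a core for $G$. The orbits of its elements are square integrable by $(\Hmu)$. As $\bT$ is bounded, it follows that $T(t)\to0$ strongly as $t\to\infty$. In particular $G$ is injective. Define
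$$\cB=\big\{B\in\cL(H):\ [Bg,Gh]=[Gg,Bh]\ \text{ for all } g,h\in\D(G)\big\}$$
and
$$b_N(g,h)=\int_0^\infty[NGT(t)g,T(t)h]\,dt,\qquad g,h\in\cC .$$
The next result is a reformulation of \cite[Theorem 8.3]{GN}; see also \cite{MN1}.

\begin{proposition}[$\Hmu$]\label{prop:crit}
Let $\bS_H$ be bounded analytic and let $N\in\cN$. The following are equivalent:
\begin{enumerate}
\item $\bP_N$ is analytic;
\item $b_N$ is bounded for the norm of $H$;
\item $N=B+B^*$ for some $B\in\cB$.
\end{enumerate}
In that case $b_N(g,h)=[Bg,h]$, and $\bP_N$ is an analytic contraction semigroup on $\Sigma_\theta$ if and only if $B$ satisfies $(S_\theta)$.
\end{proposition}

\begin{proof}
We have $b_N(\iota^*x^*,\iota^*y^*)=-\langle Q^N_\infty A^*x^*,y^*\rangle$, and strong stability gives
$$b_N(g,h)+b_N(h,g)=[Ng,h]$$
for real $g,h$. So $\Re b_N(h,h)$ is comparable to $\|h\|^2$, and $b_N$ satisfies $(S_\theta)$ for some $\theta$ exactly when it is bounded. By Proposition \ref{prop:known}, (1) and (2) are equivalent, and the statement about sectors will follow once $b_N$ is identified.

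(2)$\,\Rightarrow\,$(3): Write $b_N(g,h)=[Bg,h]$. Then $B+B^*=N$ and
$$[BT(s)g,T(s)h]=\int_s^\infty[NGT(t)g,T(t)h]\,dt .$$
Differentiation at $s=0$ gives $[BGg,h]+[Bg,Gh]=[NGg,h]$, that is, $[Bg,Gh]=[Gg,Bh]$. This extends from $\cC$ to $\D(G)$.

(3)$\,\Rightarrow\,$(2): For $B$ as in (3),
$$-\tfrac{d}{dt}[BT(t)g,T(t)h]=[(B+B^*)GT(t)g,T(t)h].$$
Integrating over $(0,\infty)$ we get $[Bg,h]=b_N(g,h)$.
\end{proof}

\subsection{Symbols}
Let $m$ be normalised Lebesgue measure on the unit circle and fix a Banach limit $\LIM$.

\begin{lemma}\label{lem:symbol}
Let $0<w\in L^1(m)$, and let $\beta$ be a sesquilinear form on the polynomials in $z$ such that $|\beta(p,q)|\le C\|p\|_{L^2(w)}\|q\|_{L^2(w)}$. There is a function $f$ with $|f|\le Cw$, called the symbol of $\beta$, such that
$$\LIM_n\beta(z^np,z^nq)=\int p\,\overline q\,f\,dm .$$
If $\zeta\in\C$, $c\in\R$ and $\Re(\zeta\beta(p,p))\ge c\|p\|_{L^2(w)}^2$ for all $p$, then $\Re(\zeta f)\ge cw$ a.e.
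\end{lemma}

\begin{proof}
The limit form is invariant under multiplication of both arguments by $z$. It therefore equals $\ell(p\overline q)$ for a linear functional $\ell$ on the trigonometric polynomials. If the last hypothesis holds, then $\Re(\zeta\ell)-cw\,dm$ is nonnegative on all functions $|p|^2$, and so it is a positive measure by Herglotz's theorem. Taking $c=-C$ and letting $\zeta$ run through the unit circle, we see that $\ell=f\,dm$ with $|f|\le Cw$. Both assertions follow.
\end{proof}

\section{Analyticity for some equivalent noise}\label{sec:some}

Until the statement of Theorem \ref{thm:main} we assume $(\Hmu)$ and that $\bS_H$ is bounded analytic. Then
$$M:=\sup_{s\in\R}\|(I+isA_H)^{-1}\|<\infty .$$
Operators in $H^\C$ act on the Hilbert sum $(H^\C)^n$ coordinatewise, and complex $n\times n$ matrices act on it by matrix multiplication.

\begin{definition}
Let $0\le\theta<\pi/2$. An operator $Y$ in $H^\C$ satisfies $(R_\theta)$ with constant $C$ if
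\begin{equation}\label{eq:R}
\|u\|\le C\,\|(I+iD)u+iKYu\|,\qquad u\in\D(Y)^n,
\end{equation}
for all $n\ge1$ and all Hermitian $n\times n$ matrices $K,D$ with $\|D\|\le\tan\theta$. The \emph{complete angle} $\theta_c$ of $\bS_H$ is the supremum of all $\theta$ for which $A_H$ satisfies $(R_\theta)$.
\end{definition}

For $n=1$ this is the usual resolvent estimate on a double sector about the imaginary axis.

\begin{lemma}\label{lem:angle}
$A_H$ satisfies $(R_\theta)$ if and only if $G$ does. Moreover,
$$0<\arcsin(1/M)\le\theta_c\le\theta_H .$$
\end{lemma}

\begin{proof}
Diagonalising $K$, we see that $\|u\|\le M\|u+iKA_Hu\|$. If $\|D\|\le\tan\theta$, then $\|\cos^2\theta\,(I+iD)-I\|\le\sin\theta$. Applying the first inequality to $(\cos^2\theta)K$ we obtain
$$\cos^2\theta\,\|(I+iD)u+iKA_Hu\|\ge(M^{-1}-\sin\theta)\|u\| .$$
Hence $\theta_c\ge\arcsin(1/M)$.

Let $A_H$ satisfy $(R_\theta)$ and let $K$ be invertible. The closed operators $I+isD+iKA_H$, $0\le s\le1$, have the common lower bound $1/C$, and the one with $s=0$ is invertible. By finitely many Neumann series all of them are invertible, with inverses of norm at most $C$. Taking adjoints gives \eqref{eq:R} for $G$, first for invertible $K$ and then for all $K$ by continuity. The converse is proved in the same way.

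Finally take $n=1$. We find that $\lambda(\lambda-A_H)^{-1}$ exists and is bounded on the set of all $\lambda=i(1+id)/k$ with $k\in\R\setminus\{0\}$ and $|d|\le\tan\theta$. This set is the double sector of half-angle $\theta$ about $i\R$, so $\theta\le\theta_H$.
\end{proof}

The main step is the construction of coercive elements of $\cB$.

\begin{lemma}\label{lem:sep}
If $G$ satisfies $(R_\theta)$ with constant $C$, then there is $B\in\cB$ with $\|B\|\le4C^2$ and
\begin{equation}\label{eq:coercive}
\Re\big((1\pm i\tan\theta)[Bh,h]\big)\ge\|h\|^2,\qquad h\in H^\C .
\end{equation}
\end{lemma}

\begin{proof}
We work in $H^\C$. Let $g\otimes h$ denote the operator $x\mapsto[x,h]g$, so that $\tr(B(g\otimes h))=[Bg,h]$. Let $\cK$ be the convex set of all finite sums
$$Z=\sum_j(1+id_j)\,u_j\otimes u_j+i\sum_k\kappa_k\,v_k\otimes Gv_k$$
with $u_j,v_k\in\D(G)$, $\sum_j\|u_j\|^2=1$, $d_j,\kappa_k\in\R$ and $|d_j|\le\tan\theta$. We claim that the trace norm satisfies
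\begin{equation}\label{eq:claim}
\|Z\|_1\ge(4C^2)^{-1},\qquad Z\in\cK .
\end{equation}

Use the singular value decomposition to write $Z=\sum_ly_l\otimes z_l$, where the $y_l$ lie in the range of $Z$, hence in $\D(G)$, and $\sum\|y_l\|^2=\sum\|z_l\|^2=\|Z\|_1$. Computing $GZ$ from the two expressions for $Z$ shows that
$$W:=\sum_jGu_j\otimes(1-id_j)u_j-\sum_lGy_l\otimes z_l=-i\sum_k\kappa_k\,Gv_k\otimes Gv_k .$$
So $W$ is skew-adjoint. Form the columns
$$x=\big((u_j)_j,(y_l)_l\big)\in\D(G)^n,\qquad r=\big((0)_j,(y_l+z_l)_l\big),\qquad w=(I+iD_0)x-r,$$
where $D_0$ is diagonal, with the entries $-d_j$ followed by zeros. Then
$$W=\sum_aGx_a\otimes w_a,\qquad\|x\|\ge1,\qquad\|r\|\le2\|Z\|_1^{1/2}.$$

Choose an isometry $V:\C^p\to\C^n$ such that $x=Vx'$ and the coordinates of $x'=V^*x$ are linearly independent. With $w'=V^*w$ and $D=V^*D_0V$ we have
$$W=\sum_aGx'_a\otimes w'_a,\qquad w'=(I+iD)x'-V^*r .$$
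The vectors $Gx_a'$ are linearly independent because $G$ is injective. Hence the range of $W^*$ is the span of the $w_a'$. As $W^*=-W$, this span lies in the span of the $Gx'_a$. So $w'=-iKGx'$ for some matrix $K$, and
$$W=i\sum_{a,b}\overline{K_{ab}}\;Gx'_a\otimes Gx'_b .$$
By skew-adjointness and linear independence, $K$ is Hermitian. We have arrived at
$$(I+iD)x'+iKGx'=V^*r ,$$
and $(R_\theta)$ gives $1\le\|x'\|\le C\|r\|\le2C\|Z\|_1^{1/2}$. This proves \eqref{eq:claim}.

By the Hahn-Banach theorem in the trace class, there is $B\in\cL(H^\C)$ with $\|B\|\le4C^2$ and $\Re\tr(BZ)\ge1$ for all $Z\in\cK$. Taking a single $u_j$ and no $v_k$ gives \eqref{eq:coercive}, first on $\D(G)$ and then on $H^\C$. Since the $\kappa_k$ are arbitrary, $[Bv,Gv]$ is real for all $v\in\D(G)$. By polarisation, $[Bg,Gh]=[Gg,Bh]$.

Finally, $G$ commutes with the conjugation of $H^\C$, and \eqref{eq:coercive} holds for both signs. So the conjugate operator $\overline B$ has the same properties as $B$, and the real operator $\frac12(B+\overline B)$ is as required.
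\end{proof}

\begin{theorem}[$\Hmu$]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\bS$ restricts to a bounded analytic $C_0$-semigroup on $H$;
\item $\bP_N$ is analytic for some $N\in\cN$.
\end{enumerate}
When these conditions hold,
$$\sup_{N\in\cN}\theta(N)=\theta_c\ge\arcsin(1/M).$$
\end{theorem}

\begin{proof}
(2)$\,\Rightarrow\,$(1) is Proposition \ref{prop:known}(2), applied to the renormed space.

(1)$\,\Rightarrow\,$(2): By Lemma \ref{lem:angle} we have $\theta_c>0$, and $G$ satisfies $(R_\theta)$ whenever $0<\theta<\theta_c$. Take $B$ from Lemma \ref{lem:sep} and put $N=B+B^*$. By \eqref{eq:coercive}, $N\ge2I$ and $B$ satisfies $(S_\theta)$. Proposition \ref{prop:crit} gives $\theta(N)\ge\theta$. This proves (2) and the inequality $\sup_N\theta(N)\ge\theta_c$.

For the reverse inequality let $0<\theta<\theta'<\theta(N)$. Then $N=B+B^*$, where $B\in\cB$ satisfies $(S_{\theta'})$. Let $u,K,D$ be as in \eqref{eq:R} with $Y=G$. The number
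$$[KGu,Bu]=\sum_{j,k}K_{jk}[Gu_k,Bu_j]$$
is real, since $K$ is Hermitian and $B\in\cB$. Condition $(S_{\theta'})$ means that
$$|\Im[Bh,h]|\le\tfrac12\cot\theta'\,[Nh,h].$$
Diagonalising $D$, we obtain
$$\Re\big[(I+iD)u+iKGu,\,Bu\big]=\Re\big[(I+iD)u,\,Bu\big]\ge\tfrac12(1-\tan\theta\cot\theta')\,[Nu,u].$$
By the Cauchy-Schwarz inequality $G$ satisfies $(R_\theta)$. Hence $\theta\le\theta_c$.
\end{proof}

\begin{remark}\label{rem:angle}
If $A_H$ is normal, then $M=1/\sin\theta_H$. So the bound $\arcsin(1/M)$ is attained for every value of $M$.

Suppose next that $\bT$ is contractive on $\Sigma_\theta$ for an equivalent Hilbert norm on $H^\C$. After averaging with its conjugate we may write this norm as $[Nh,h]^{1/2}$ with $N\in\cN$. Then $[NGg,h]$ satisfies $(S_\theta)$, hence so does $b_N$, and $\theta_c\ge\theta$. By Le Merdy's theorem \cite{LM}, such norms exist for all $\theta<\theta_H$ if $-A_H$ has bounded imaginary powers. In that case $\theta_c=\theta_H$.
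\end{remark}

In general the matrices in \eqref{eq:R} cannot be replaced by scalars.

\begin{example}\label{ex:HS}
For each $0<\alpha<1$ we construct $\bS$ on $E=H$ with
$$\theta_H=\frac\pi2,\qquad\theta_c=(1-\alpha)\frac\pi2 .$$
Let $w(z)=|1-z|^{-\alpha}$, and let $H$ be the closed real span of the functions $e_j=z^j$, $j\ge0$, in $L^2(w\,dm)$. Their inner products are real, and they form a Schauder basis \cite{Ba,HS}. Put $T(\zeta)e_j=e^{-2^j\zeta}e_j$ and $S(t)=T(t)^*$. Since
$$\sum_j|e^{-2^{j+1}\zeta}-e^{-2^j\zeta}|\le1/\cos(\arg\zeta),$$
summation by parts shows that $\bT$ is bounded analytic of angle $\pi/2$. The Hilbert-Schmidt norm of $T(t)$ is at most $C\sum_je^{-2^jt}$. This function is in $L^2(0,\infty)$, so $(\Hmu)$ holds. The polynomials are a core for $G$, and therefore $B\in\cB$ if and only if
\begin{equation}\label{eq:diag}
2^k[Be_j,e_k]=2^j[Be_k,e_j]\quad\text{for all }j,k .
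\end{equation}

Let $\phi(z)=(1-z)^{-\alpha}$ and $f(z)=\phi(\overline z)+\phi(z/2)$. Then $|\arg f|\le\alpha\pi/2$ and $cw\le\Re f\le|f|\le Cw$. The Fourier coefficients of $f$ are real and satisfy
\begin{equation}\label{eq:fourier}
\widehat f(l)=2^{-l}\widehat f(-l),\qquad l\ge1 .
\end{equation}
Thus $[Bp,q]=\int p\overline qf\,dm$ defines an element of $\cB$ with $N=B+B^*\in\cN$ and $\theta(N)\ge(1-\alpha)\pi/2$.

Conversely, let $N\in\cN$ and $0<\theta<\theta(N)$, and put $\omega=\pi/2-\theta$. Take $B$ from Proposition \ref{prop:crit}. By Lemma \ref{lem:symbol} and \eqref{eq:diag}, the symbol $f$ of $[Bp,q]$ satisfies \eqref{eq:fourier}, $|f|\le Cw$, $\Re f\ge cw$ and $|\arg f|\le\omega$. By \eqref{eq:fourier} the function $f_+=\sum_{l\ge1}\widehat f(l)z^l$ is bounded. For a large constant $c_0$, the function
$$F=\overline f+(c_0-\overline{f_+})$$
belongs to the Hardy space $H^1$ and satisfies $\Re F\ge cw$ and $|\arg F|\le\omega$. Its Poisson extension takes values in the same sector. If $0<p<\pi/(2\omega)$, the mean value property gives
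$$\cos(p\omega)\int|F(rz)|^p\,dm\le\Re\big(F(0)^p\big),\qquad r<1 .$$
Hence $w^p$ is integrable, that is, $p\alpha<1$. It follows that $\omega\ge\alpha\pi/2$. Theorem \ref{thm:main} now gives the asserted value of $\theta_c$.
\end{example}

\section{Analyticity for every equivalent noise}\label{sec:every}

We first show that the elements of $\cB$ are asymptotically triangular, except in one degenerate case.

\begin{lemma}[$\Hmu$]\label{lem:tri}
Let $\bS_H$ be bounded analytic, and suppose that $G$ is unbounded or $0\in\sigma(G)$. There are an orthonormal sequence $(e_j)_{j\ge0}$ in $H$ and a sign $s=\pm1$ such that
$$\lim_{n\to\infty}[Be_n,e_{n+sl}]=0\qquad\text{for all }B\in\cB,\ l\ge1 .$$
\end{lemma}

\begin{proof}
For $\lambda\in\C\setminus\{0\}$ put
$$\delta(\lambda)=\inf\{\|x-\lambda^{-1}Gx\|:\ x\in\D(G),\ \|x\|=1\},$$
the infimum being taken in $H^\C$. Suppose that $\delta\ge c>0$ on a set $U$ of the form $\{|\lambda|>R\}$ or $\{0<|\lambda|<R\}$. The set $U$ is connected, meets the resolvent set of $G$, and contains no approximate eigenvalue. So it lies in the resolvent set, and $\|\lambda(\lambda-G)^{-1}\|\le1/c$ on $U$. The singularity of $\lambda(\lambda-G)^{-1}$ at $\infty$, respectively $0$, is then removable, and the value there is the strong limit along the negative axis. In the first case this value is $I$; then some resolvent is invertible and $G$ is bounded. In the second case it is $0$, by strong stability, and $0\notin\sigma(G)$.

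Consequently there are unit vectors $x_j\in\D(G)$ and numbers $\lambda_j\neq0$ such that $\e_j:=\|x_j-\lambda_j^{-1}Gx_j\|\to0$, and $|\lambda_j|$ tends to $\infty$ or to $0$. We may assume that $\e_j\le1$ and that $|\lambda_{j+1}/\lambda_j|$ has the same limit as $|\lambda_j|$. Multiplying $x_j$ by $i$ if necessary, we may also assume that $a_j=\Re x_j$ has norm at least $\frac12$. With $z_j=\Re(x_j/\lambda_j)$ we have
$$\|Ga_j\|\le2|\lambda_j|,\qquad\|z_j\|\le|\lambda_j|^{-1},\qquad\|a_j-Gz_j\|\le\e_j .$$
For $B\in\cB$, the identity $[Ba_j,Gz_k]=[Ga_j,Bz_k]$ gives
\begin{equation}\label{eq:offdiag}
|[Ba_j,a_k]|\le\|B\|\big(\e_k+2|\lambda_j/\lambda_k|\big).
\end{equation}

The sequence $(a_j)$ is weakly null. Indeed, let $v\in\D(G^*)$. If $|\lambda_j|\to\infty$, then $[a_j,v]=[z_j,G^*v]+o(1)\to0$. If $\lambda_j\to0$, then $[a_j,G^*v]=[Ga_j,v]\to0$, and $G^*$ has dense range. Passing to a subsequence and applying the Gram-Schmidt process, we obtain an orthonormal sequence with $\|e_j-a_j/\|a_j\|\|\to0$. The lemma follows from \eqref{eq:offdiag}, with $s=1$ in the first case and $s=-1$ in the second.
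\end{proof}

Here and in the next section we use the Fourier coefficients of the function $\operatorname{sgn}\Re z$ on the unit circle,
\begin{equation}\label{eq:r}
r_0=0,\qquad r_l=\frac{2\sin(l\pi/2)}{\pi l}\quad(l\ne0).
\end{equation}
The Toeplitz matrix $(r_{j-k})$ and its finite sections are real symmetric contractions.

\begin{theorem}[$\Hmu$]\label{thm:generic}
The following are equivalent:
\begin{enumerate}
\item $\bP_N$ is analytic for every $N\in\cN$;
\item the set of $N$ for which $\bP_N$ is analytic is dense in some nonempty open subset of $\cN$;
\item $\bS$ restricts to a uniformly continuous and uniformly exponentially stable semigroup on $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3)$\,\Rightarrow\,$(1): The semigroup $\bS_H$ is bounded analytic and each $b_N$ is bounded, so Proposition \ref{prop:crit} applies.

(1)$\,\Rightarrow\,$(2) is trivial.

(2)$\,\Rightarrow\,$(3): By Proposition \ref{prop:known}, $\bS_H$ is bounded analytic. It suffices to show that $G$ is bounded and invertible. Suppose it is not, and take $(e_j)$ from Lemma \ref{lem:tri}. For $X\in\cL(H)$ let $f_X$ be the symbol, with $w=1$, of the form given by $\beta(z^j,z^k)=[Xe_j,e_k]$. The map $X\mapsto f_X$ is linear, $\|f_X\|_\infty\le\|X\|$, and $f_{X^*}=\overline{f_X}$. Define
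$$\nu(X)=\limsup_{\rho\uparrow1}\frac1{|\log(1-\rho)|}\Big|\sum_{l\ge1}\widehat{f_X}(l)(i\rho)^l\Big| .$$
Since $\int|1-\rho z|^{-1}dm=O(|\log(1-\rho)|)$, this is a continuous seminorm on $\cL(H)$.

Let $\bP_N$ be analytic, so that $N=B+B^*$ with $B\in\cB$. By Lemma \ref{lem:tri}, one of the functions $f_B$ and $\overline{f_B}$ belongs to $H^\infty$. Thus $f_N=F+\overline F$ with $F\in H^\infty$. The series in the definition of $\nu(N)$ equals $F(i\rho)-F(0)$, and so $\nu(N)=0$.

Now let $R$ have the matrix $(r_{j-k})$ on the closed span of the $e_j$ and vanish on its orthogonal complement. Since $\sum_{l\ge1}r_lz^l=\frac2\pi\arctan z$, we have $\nu(R)=1/\pi$. So the selfadjoint operators annihilated by $\nu$ form a proper closed subspace of the selfadjoint operators. This subspace is nowhere dense and contains every $N$ for which $\bP_N$ is analytic, contrary to (2).
\end{proof}

\begin{example}\label{ex:heat}
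Let $E=H=L^2(0,\pi)$ and let $A$ be the Dirichlet Laplacian. Then $(\Hmu)$ holds and $A$ is unbounded. By Theorem \ref{thm:generic}, the transition semigroup of the stochastic heat equation
$$dX(t)=AX(t)\,dt+N^{1/2}\,dW_H(t)$$
fails to be analytic for an open dense set of $N\in\cN$. In particular it fails for noises arbitrarily close to space-time white noise.
\end{example}

\begin{remark}
In Example \ref{ex:heat} the restriction of $\bS$ to the noise space is a selfadjoint, exponentially stable contraction semigroup in an equivalent norm. This contradicts \cite[Theorem 9.2]{GN}. The proof given there first reduces to the case where the noise has identity covariance, and then passes to the equivalent norm. After the second step the covariance is no longer the identity, although the rest of the argument assumes that it is. What is proved is the analyticity of $\bP_N$ for the noise belonging to the new norm, as in Remark \ref{rem:angle}. The results quoted in Proposition \ref{prop:known} do not depend on that theorem.
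\end{remark}

\section{Analyticity for the given noise}\label{sec:given}

By Example \ref{ex:heat}, even for bounded analytic $\bS_H$ no bound $\sup_t\|S_H(t)\|\le1+\e$ forces $\bP$ to be analytic. We now determine how far contractivity can be relaxed.

\begin{theorem}[$\Hmu$]\label{thm:given}
Suppose that $\bS$ restricts to a $C_0$-semigroup on $H$ and that, for some $\kappa\ge0$,
\begin{equation}\label{eq:loglog}
\|S_H(t)\|\le1+\frac{\kappa}{\log^2(e+|\log t|)},\qquad t>0 .
\end{equation}
Then $\bP$ is analytic if and only if $\bS_H$ is bounded analytic.
\end{theorem}

If $\bS_H$ is uniformly exponentially stable, \eqref{eq:loglog} only restricts the behaviour as $t\downarrow0$. It then holds, for instance, whenever $\|S_H(t)\|\le e^{at}$ for some $a\in\R$.

For the proof assume that $\bS_H$ is bounded analytic, and put
$$\Psi_j=(2^jG)^{1/2}\,T(2^{j-1}),\qquad j\in\Z .$$
The standard bounds $\|G^\gamma T(t)\|\le C_\gamma t^{-\gamma}$ show that $\|\Psi_j\|\le C$ and $\|G\Psi_j\|\le C2^{-j}$, and that
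\begin{equation}\label{eq:loc}
\|T(t)\Psi_j\|\le C(2^j/t)^{1/2},\qquad\|(I-T(t))\Psi_j\|\le C(t/2^j)^{1/2}.
\end{equation}
Below, $C$ denotes constants depending only on $\kappa$ and the bounds of the semigroup. For a sequence $v=(v_j)$ in $H$ and $\Lambda\subseteq\Z$ we write $|v|_\Lambda=(\sum_{j\in\Lambda}\|v_j\|^2)^{1/2}$.

\begin{lemma}\label{lem:triangular}
If \eqref{eq:loglog} holds, then all finitely supported sequences $v,w$ in $H$ satisfy
$$\Big|\sum_{j<k}[\Psi_jv_j,\Psi_kw_k]\Big|\le C\,|v|_\Z\,|w|_\Z .$$
\end{lemma}

\begin{proof}
Put $f_\Lambda=\sum_{j\in\Lambda}\Psi_jv_j$ and $g_\Lambda=\sum_{j\in\Lambda}\Psi_jw_j$. For finite $\Lambda$, let $K(\Lambda)\ge1$ be the least constant for which the asserted inequality holds for sequences supported in $\Lambda$. Expanding $\|f_\Lambda\|^2$ gives
\begin{equation}\label{eq:bessel}
\|f_\Lambda\|+|v|_\Lambda\le CK(\Lambda)^{1/2}|v|_\Lambda,
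\end{equation}
and likewise for $g_\Lambda$.

\smallskip
\emph{Step 1: separated sets.} Let $n\in\R$ and $d\ge0$, and let $\Lambda\subseteq(-\infty,n-d]$ and $\Lambda'\subseteq[n+d,\infty)$ be finite sets of integers. With $\e_n=\sqrt\kappa/\log(e+|n|\log2)$, we claim that
\begin{equation}\label{eq:separated}
|[f_\Lambda,g_{\Lambda'}]|\le C(\e_n+2^{-d/4})\,K(\Lambda)^{1/2}K(\Lambda')^{1/2}\,|v|_\Lambda|w|_{\Lambda'} .
\end{equation}
We may assume that $|v|_\Lambda|w|_{\Lambda'}\neq0$. Put
$$x=\frac{f_\Lambda}{\|f_\Lambda\|+|v|_\Lambda},\qquad y=\frac{g_{\Lambda'}}{\|g_{\Lambda'}\|+|w|_{\Lambda'}},\qquad s=[x,y].$$
Then $\|x\|,\|y\|\le1$ and $\|y-sx\|^2\le\|y\|^2-s^2$. By \eqref{eq:loc} and summation of a geometric series, $\|T(2^n)x\|$ and $\|y-T(2^n)y\|$ are at most $C2^{-d/2}$. Since $\|T(2^n)\|\le1+\e_n^2$,
$$\|y\|\le\|T(2^n)(y-sx)\|+C2^{-d/2}\le\|y-sx\|+\e_n^2+C2^{-d/2}.$$
Hence
$$s^2\le\|y\|^2-\|y-sx\|^2\le2\big(\|y\|-\|y-sx\|\big)\le2\e_n^2+C2^{-d/2},$$
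and \eqref{eq:separated} follows from \eqref{eq:bessel}.

\smallskip
\emph{Step 2: one block.} Let $\Lambda_0=\{0\}$, and for $a\ge1$ let $\Lambda_a=\Z\cap[2^{a-1},2^a)$ and $\Lambda_{-a}=-\Lambda_a$. For $n$ in the convex hull of $\Lambda_a$, $a\in\Z$, we have $\e_n\le C/(1+|a|)$. We show that $\sup_aK(\Lambda_a)<\infty$.

Fix $a\neq0$ and call the intervals obtained from $\Lambda_a$ by repeated bisection dyadic. For $0\le p<|a|$, let $K_p$ be the maximum of $K$ over the dyadic intervals of length $2^p$. Consider a pair $j<k$ in such an interval. Either $k=j+1$, or there is a unique $q<p$ such that the dyadic intervals $\Lambda\ni j$ and $\Lambda'\ni k$ of length $2^q$ are distinct and not adjacent, while their parents are adjacent.

The pairs of the first kind contribute at most $C|v|_\Z|w|_\Z$. The other pairs are partitioned into rectangles $\Lambda\times\Lambda'$. For fixed $q$, an interval occurs at most twice as the first side of a rectangle and at most twice as the second. Apply \eqref{eq:separated} with $n$ the midpoint of the gap and $d=2^{q-1}$, and then the Cauchy-Schwarz inequality. This yields
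$$K_p\le C+C\sum_{q<p}\eta_qK_q,\qquad\eta_q=\frac1{1+|a|}+2^{-2^q/8}.$$
By induction, $K_p\le C\prod_{q<p}(1+C\eta_q)$. This is bounded independently of $a$, because $\sum_{q<|a|}\eta_q\le C$.

\smallskip
\emph{Step 3: different blocks.} By Step 2 and \eqref{eq:bessel}, the pairs lying in the same block or in adjacent blocks contribute at most $C|v|_\Z|w|_\Z$. Let $a'\ge a+2$ and $k=\max(|a|,|a'|)$. One of the blocks $\Lambda_{\pm(k-1)}$ lies between $\Lambda_a$ and $\Lambda_{a'}$. Taking $n$ to be its midpoint and $d=2^{k-3}$ in \eqref{eq:separated}, we get
$$|[f_{\Lambda_a},g_{\Lambda_{a'}}]|\le\frac{C}{1+|a|+|a'|}\,|v|_{\Lambda_a}|w|_{\Lambda_{a'}} .$$
By Hilbert's double series inequality, the sum of these terms is at most $C|v|_\Z|w|_\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:given}]
Necessity is Proposition \ref{prop:known}(2). For sufficiency, note that the proof of Lemma \ref{lem:triangular} applies equally to $\bS_H$ in place of $\bT$. It gives $\|\sum_j\Psi_j^*v_j\|\le C|v|_\Z$, and by duality
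\begin{equation}\label{eq:square}
\sum_j\|\Psi_jh\|^2\le C\|h\|^2,\qquad h\in H .
\end{equation}
For $t\in I_j:=[2^j,2^{j+1}]$ we have $GT(t)=2^{-j}\Psi_jT(t-2^j)\Psi_j$. Hence, for $g\in\cC$,
$$\int_{I_j}\|GT(t)g\|\,dt\le C\|\Psi_jg\|,\qquad\int_{I_j}GT(t)g\,dt=\Psi_jv_j\quad\text{with }\|v_j\|\le C\|\Psi_jg\| .$$
Define $w_j$ from $h\in\cC$ in the same way. For integers $a<c$,
\begin{align*}
\int_{2^a}^{2^c}[GT(t)g,T(t)h]\,dt
&=[T(2^a)g-T(2^c)g,T(2^c)h]\\
&\qquad+\iint_{2^a<t<s<2^c}[GT(t)g,GT(s)h]\,ds\,dt .
\end{align*}
The first term is at most $C\|g\|\|h\|$ in modulus. In the double integral, the squares $I_j\times I_j$ contribute at most $C\sum_j\|\Psi_jg\|\|\Psi_jh\|$. The remaining part equals $\sum_{a\le j<k<c}[\Psi_jv_j,\Psi_kw_k]$. By \eqref{eq:square} and Lemma \ref{lem:triangular}, both are bounded by $C\|g\|\|h\|$. Letting $a\to-\infty$ and $c\to\infty$, we see that $b_I$ is bounded. So $\bP$ is analytic by Proposition \ref{prop:crit}.
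\end{proof}

The last example shows that the rate in \eqref{eq:loglog} cannot be weakened. It is also an explicit counterexample to \cite[Theorem 9.2]{GN}.

\begin{example}\label{ex:sharp}
Let $\eta>0$ be any function on $(0,1)$ such that
$$\eta(t)\,\big(\log\log(1/t)\big)^2\to\infty\qquad(t\downarrow0).$$
We construct a noise space on which $\bS$ is similar to an exponentially stable selfadjoint semigroup and has norm at most $1+\eta(t)$ for small $t$, but for which the transition semigroup is not analytic.

Take $E=H=\ell^2$ with unit vectors $(e_j)_{j\ge1}$, and let $S(t)e_j=T(t)e_j=e^{-2^jt}e_j$. Then $(\Hmu)$ holds. For $k\ge1$ write $n=2^k$, and let $E_k$ be the span of the $e_j$ with $n<j\le2n$. Let $R_k$ be the operator on $E_k$ given by the Toeplitz matrix of \eqref{eq:r}. Define $\e_k\ge0$ by
$$\e_k^2=\min\Big\{\tfrac14,\ \inf\{\eta(t):2^{-3n}\le t\le2^{-n}\}\Big\},$$
so that $k\e_k\to\infty$. Put $N=I+\e_kR_k$ on each $E_k$, and $Ne_j=e_j$ for $j=1,2$. Then $\frac12I\le N\le\frac32I$.

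The norm of $S(t)$ in the noise norm $[N^{-1}x,x]^{1/2}$ equals its norm for the dual norm $[Nx,x]^{1/2}$. We estimate the latter on each $E_k$. Let $x\in E_k$ and $y=x-T(t)x$. Since $0\le T(t)\le I$, we have $\|x\|^2-\|T(t)x\|^2\ge\|y\|^2$. Therefore
$$[NT(t)x,T(t)x]-[Nx,x]\le-\|y\|^2+2\e_k\|y\|\,\|x\| .$$
There are three cases.
\begin{itemize}
\item If $2^{-3n}\le t\le2^{-n}$, we bound the right side by $\e_k^2\|x\|^2$. The norm is at most $1+\e_k^2\le1+\eta(t)$.
\item If $t<2^{-3n}$, then $\|y\|\le t2^{2n}\|x\|\le t^{1/3}\|x\|$. The norm is at most $1+t^{1/3}$.
\item If $t>2^{-n}$, the norm is at most $\sqrt3\,e^{-2}<1$.
\end{itemize}
As $t^{1/3}\le\eta(t)$ for small $t$, the required bound follows.

Suppose that $\bP_N$ were analytic, so that $N=B+B^*$ with $B\in\cB$. The relations \eqref{eq:diag} hold here as well, and they give
$$[(B-B^*)e_j,e_l]=\frac{2^j-2^l}{2^j+2^l}\,[Ne_j,e_l].$$
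Test this on the unit vector $x=n^{-1/2}\sum_{n<j\le2n}i^je_j$. Only odd differences $d=j-l$ contribute, and the corresponding terms all have the same argument. Thus
$$\|B-B^*\|\ge\big|[(B-B^*)x,x]\big|\ge\frac{2\e_k}{3\pi}\sum_{|d|<n,\ d\text{ odd}}\Big(1-\frac{|d|}n\Big)\frac1{|d|}\ge c\,k\e_k$$
with an absolute constant $c>0$. The right side tends to infinity with $k$, a contradiction.
\end{example}

\end{document}
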